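\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\hI}{\mathring{I}}
\newcommand{\hf}{\mathring{f}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\hLp}{\mathring{\mathcal{L}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Slow escape via monotone densities]{Slow escape for open intermittent maps via monotone densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

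\begin{abstract}
Demers and Todd showed that a Manneville--Pomeau map with a Markov hole behaves like a uniformly hyperbolic open system whenever the conformal measure for $-t\log|Df|$ escapes at a rate smaller than the pressure. We give a short, self-contained proof of this theorem. The punctured transfer operator preserves piecewise decreasing functions, and the hypothesis says that its unnormalized iterates grow exponentially although no inverse branch has weight above $1$. One pointwise inequality and one subtraction then give exponential convergence in the supremum norm. This argument needs no inducing, bounded distortion, spectral theory or projective metric. The assertion about the Young tower is deduced from it afterwards.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:intro}

In an open dynamical system an orbit is discarded once it enters a prescribed hole. One asks how fast mass is lost, how the remaining mass is distributed, and which invariant measures live on the set of points that never escape. For expanding maps these questions go back to Pianigiani and Yorke \cite{PY}, and the usual answer is that the escape is exponential and the renormalized mass converges to a conditionally invariant measure; see the survey \cite{DY}.

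A neutral fixed point can destroy this picture. For Manneville--Pomeau maps, Lebesgue measure escapes polynomially and its surviving part collapses onto the fixed point \cite{DF}. Demers and Todd \cite{DT} replaced Lebesgue measure by the conformal measures $m_t$ of the potentials $-t\log|Df|$, $t\in[0,1]$, and located the transition between the two behaviors. Their main theorem \cite[Theorem 1.7]{DT} states that the whole hyperbolic picture holds as soon as the escape rate is smaller than the pressure of the closed system. Recent work on these open maps has turned to holes shrinking to the fixed point \cite{BT} and to limit laws conditioned on survival \cite{Du,WS}.

The proof in \cite{DT} takes place on a Young tower. It establishes a Lasota--Yorke inequality by counting orbits with few returns, deduces quasi-compactness, analyzes the peripheral spectrum, and then appeals to \cite{BDM} and to a volume lemma. The purpose of the present paper is to prove the same theorem directly on the interval. Write $L$ for the punctured transfer operator, not normalized by the pressure. We use three facts.
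\begin{itemize}
\item Since the branches of $f$ are convex and the hole is Markov, $L$ preserves the nonnegative functions which decrease on each interval of a fixed finite partition. The total oscillation of such a function is controlled by its supremum, so no derivative or variation ever has to be estimated.
\item The hypothesis on the escape rate is equivalent to $\|L^n1\|_\infty$ growing at a rate $\rho>1$. Every inverse branch has weight at most $1$, so a cylinder of length $n$ carries a share at most $\rho^{-n}$ of this growth, however close it is to the neutral fixed point.
\item An initial interval $[0,z)$ is covered by the images of all cylinders that survive long enough. A multiple of its indicator can therefore be subtracted from an evolved density, and this does not disturb monotonicity.
\end{itemize}
Section~\ref{ssec:contract}, which is the heart of the proof, combines these facts in less than a page.

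Each ingredient has a history. That a potential lying strictly below its pressure compensates for a lack of expansion is due to Hofbauer and Keller \cite{HK}; see also \cite{Ry,BK}. For maps with holes, the closest earlier work is that of Liverani and Maume-Deschamps \cite{LM}, extended to random maps, including intermittent ones, in \cite{AFGV}. These papers also avoid towers and allow non-Markov holes. They use variation estimates, a condition on runs of cylinders of zero conformal measure, and contraction of the Hilbert metric. Our set $\K$ below is a monotone counterpart of their cones, and monotonicity and the Markov property let us dispense with those three tools. Decreasing densities were used for closed convex maps by Lasota and Yorke \cite{LY}, for the present maps in \cite{LSV}, and for geometric potentials in \cite{Ar}. The subtraction step is Doeblin's coupling, in the form found in \cite{Zw,KKM}, and our construction of the conformal measure follows Patterson \cite{Pa}. What we add is the combination of these ideas in the open setting, and the observation that the tower statement follows from the one on the interval.

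No result from the papers above is used in the proofs. Apart from the measures $m_t$, which are needed to state the theorem, we rely only on basic measure theory, the Banach--Alaoglu theorem and the Kolmogorov--Sinai theorem. We do not revisit the other theorems of \cite{DT}, which concern shrinking holes, limit points in the remaining regimes, and abstract towers.

The rest of this section fixes the setting and states the results. Section~\ref{sec:basic} collects elementary properties of the open system, and Section~\ref{sec:conv} proves convergence of the transfer operator. The main theorem is deduced in Section~\ref{sec:proofs}. Section~\ref{sec:examples} gives two examples concerning its formulation.

\subsection{Class of maps}
\label{ssec:maps}

Fix $\gamma\in(0,1)$ and define $f$ on\footnote{The fixed point $1$ is its own only preimage and is null for all the conformal measures below. Omitting it changes no pressure, since the free energy of $\delta_1$ is at most that of $\delta_0$.} $I=[0,1)$ by
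\[
f(x)=\begin{cases} x(1+2^\gamma x^\gamma), & x\in[0,1/2),\\ 2x-1, & x\in[1/2,1).\end{cases}
\]
Let $\xi_0,\xi_1$ be the left and right inverse branches. For a word $w=w_1\cdots w_n$ in the letters $0,1$, put $|w|=n$, $\xi_w=\xi_{w_1}\circ\dots\circ\xi_{w_n}$ and $[w]=\xi_w(I)$. These half-open intervals, the \emph{$n$-cylinders}, form a partition $\D_n$ of $I$. Each $\xi_i$ is increasing and concave with $1/3\le\xi_i'\le1$, so
\begin{equation}
\label{eq:concave}
\xi_w' \text{ is nonincreasing}\qquad\text{and}\qquad 3^{-|w|}\le\xi_w'\le1 .
\end{equation}
Concavity also gives $|\xi_i(J)|\le\xi_0(|J|)$ for every interval $J$, where we set $\xi_0(1)=1/2$. Hence $n$-cylinders have length at most $\xi_0^n(1)$, which tends to $0$.

Throughout, $t\in[0,1]$, $\phi=-\log Df$ and $S_n\phi=\sum_{i<n}\phi\circ f^i$. We write $\mu(\psi)$ for $\int\psi\,d\mu$ and $\|\cdot\|$ for the supremum norm. The pressure $p(t)$ is the supremum of the free energy $h_\mu(f)+t\mu(\phi)$ over ergodic invariant probability measures $\mu$. As in \cite{DT}, the reference measure is the $(t\phi-p(t))$-conformal probability measure $m_t$. This means that
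\[
m_t(\Lp_t\psi)=m_t(\psi),\qquad\text{where}\qquad \Lp_t\psi=e^{-p(t)}\sum_{i=0,1}(\xi_i')^t\,\psi\circ\xi_i .
\]
In particular, every cylinder has positive $m_t$-measure. The norm of $L^1(m_t)$ is denoted $|\cdot|_1$.

\subsection{Markov holes}
\label{ssec:holes}

A \emph{Markov hole} is a nonempty union $H$ of $N$-cylinders, for some $N\ge1$. Set
\[
\hI^n=\bigcap_{i=0}^nf^{-i}(I\setminus H),\qquad \hI^\infty=\bigcap_{n\ge0}\hI^n,\qquad \hf^n(E)=f^n(E\cap\hI^n).
\]
If $x$ and $y$ share an $N$-cylinder, then so do $f^i\xi_wx$ and $f^i\xi_wy$ for $0\le i\le|w|$. Therefore
\begin{equation}
\label{eq:markov}
\text{whether $\xi_wx\in\hI^{|w|}$ depends only on $w$ and on the $N$-cylinder containing $x$.}
\end{equation}

Let $X=[1/2,1)\setminus H$. For $x\in X$, let $\tau(x)$ be the first time $n\ge1$ with $f^nx\in X\cup H$, and put $Fx=f^{\tau(x)}x$ when $\tau(x)<\infty$. In \cite{DT} the set $X$ comes with a finite Markov partition $\Q$ for the return map. We allow any such partition. Precisely, the elements of $\Q$ are unions of $N$-cylinders (increase $N$ if necessary), and for $Q,Q'\in\Q$ and every word $w$,
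\begin{equation}
\label{eq:Q}
\text{if $\xi_w(Q')$ meets $Q\cap\hI^{|w|}$, then it is contained in $Q\cap\hI^{|w|}$.}
\end{equation}
The hole is \emph{non-swallowing} if
\begin{enumerate}
\item[(H1)] for all $Q,Q'\in\Q$ there is $n$ such that $\hf^n(Q)$ meets $Q'$;
\item[(H2)] there are points $x\in X$ arbitrarily close to $1/2$ with $Fx\in X$.
\end{enumerate}
In \cite[Section 5]{DT}, a non-swallowing hole is also understood to satisfy
\begin{enumerate}
\item[(H3)] every point of $I\setminus H$ has a preimage in $I\setminus H$.
\end{enumerate}
We keep (H3) separate, since it matters only for the positivity of the density. It is automatic when $H$ is an interval: an interval containing both preimages of a point contains $1/2$, which (H2) forbids.

The punctured potential $t\phi^H$ equals $t\phi$ off $H$ and $-\infty$ on $H$. Its pressure $p^H(t)$ is the supremum of the free energy over ergodic invariant probability measures with $\mu(H)=0$. An \emph{equilibrium state} is a measure attaining this supremum. Put $t^H=\sup\{t\in\mathbb{R}:p^H(t)>0\}$.

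\subsection{Transfer operators}

The punctured transfer operator is $\hLp_t\psi=\Lp_t(1_{\hI^1}\psi)$. It is convenient to remove the normalization and work with $L=e^{p(t)}\hLp_t$. For $n\ge1$,
\begin{equation}
\label{eq:Ln}
L^n\psi=\sum_{|w|=n}(\xi_w')^t\,(1_{\hI^n}\psi)\circ\xi_w
\qquad\text{and}\qquad
\int_{\hI^n}\psi\,dm_t=e^{-np(t)}\,m_t(L^n\psi).
\end{equation}
A finite nonzero measure $\mu$ is \emph{$(t\phi^H-p^H(t))$-conformal} if $\mu(L\psi)=e^{p^H(t)}\mu(\psi)$ for all bounded Borel $\psi$. The sequence $\|L^n1\|$ is submultiplicative, so we may define
\[
\rho=\lim_{n\to\infty}\|L^n1\|^{1/n}=\inf_{n\ge1}\|L^n1\|^{1/n}.
\]
Finally, let $\C$ be the cone of functions $\psi:I\to[0,\infty)$ which are nonincreasing on each $N$-cylinder.

\subsection{Main results}
\label{ssec:results}

From now on $H$ is a Markov hole satisfying (H1) and (H2). Let $\overline\lambda_t=\limsup_n m_t(\hI^n)^{1/n}$, and write $\lambda_t$ if the limit exists. Our results rest on the following proposition, in which $m_t$ plays no role.

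\begin{proposition}
\label{prop:conv}
Suppose $\rho>1$ and let $T=\rho^{-1}L$. There are a nonatomic probability measure $m$ carried by $\hI^\infty$ and a function $g\in\C$ such that $m\circ T=m$, $Tg=g$, $m(g)=1$, and the following hold.
\begin{enumerate}
\item[(a)] There are $C>0$ and $\theta<1$ with $\|T^n\psi-m(\psi)g\|\le C\theta^n\|\psi\|$ for all $\psi\in\C$ and $n\ge0$.
\item[(b)] The function $g$ is bounded away from $0$ on $\{g>0\}$. This set contains $X\cup[0^N]$, and it equals $I\setminus H$ if and only if {\rm (H3)} holds.
\item[(c)] If $\psi$ is bounded with at most countably many discontinuities, then $T^n\psi\to m(\psi)g$ uniformly.
\item[(d)] For each $q>0$ there are $C>0$ and $\sigma<1$ with $\|T^n\psi-m(\psi)g\|\le C\sigma^n|\psi|_{C^q}$ for all $\psi\in C^q(I)$ and $n\ge0$.
\end{enumerate}
\end{proposition}

The next two statements are Theorem 1.7 and Corollary 1.8 of \cite{DT}. The tower, its transfer operator $\hLp_\Delta$ and the Banach space $\B$ are recalled in Section~\ref{ssec:tower}. Continuous functions are understood to extend continuously to $[0,1]$.

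\begin{theorem}
\label{thm:main}
Let $q>0$ and suppose that $-\log\overline\lambda_t<p(t)$.
\begin{enumerate}
\item The limit $\lambda_t$ exists, is less than $1$, and is the spectral radius of $\hLp_\Delta$ on $\B$. The corresponding eigenspace is spanned by one function, which projects to a probability density $g_t$ with $\hLp_tg_t=\lambda_tg_t$. Under {\rm (H3)}, $g_t$ is bounded away from $0$ on $I\setminus H$.
\item $p^H(t)=\log\lambda_t+p(t)>0$.
\item There is exactly one $(t\phi^H-p^H(t))$-conformal measure $m_t^H$ with $m_t^H(g_t)=1$, and all others are multiples of it. It is carried by $\hI^\infty$ and singular with respect to $m_t$.
\item The measure $\nu_t=g_tm_t^H$ is an equilibrium state for $t\phi^H-p^H(t)$, and
\[
\nu_t(\psi)=\lim_{n\to\infty}\lambda_t^{-n}\int_{\hI^n}\psi g_t\,dm_t\qquad\text{for all }\psi\in C^0(I).
\]
\item The measure $\mu_t^H=g_tm_t$ is conditionally invariant with eigenvalue $\lambda_t$. There are $C>0$ and $\sigma<1$, depending only on $q$ and the open system, such that for every nonnegative $\psi\in C^q(I)$ with $\nu_t(\psi)>0$,
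\[
\left|\frac{\hLp_t^n\psi}{|\hLp_t^n\psi|_1}-g_t\right|_1\le C\sigma^n\,\frac{|\psi|_{C^q}}{\nu_t(\psi)}\qquad\text{for all } n\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:var}
For every $t\in[0,1]$, $\lambda_t$ exists and $\log\lambda_t=p^H(t)-p(t)$. The conditions $-\log\lambda_t<p(t)$, $p^H(t)>0$ and $t<t^H$ are equivalent.
\end{corollary}

\begin{remark}
\label{rem:form}
We have made explicit two things which are implicit in the statement in \cite{DT}. One is the role of {\rm (H3)} in {\rm (1)}. The other is the denominator $\nu_t(\psi)$ in {\rm (5)}: the left side does not change when $\psi$ is rescaled, so a normalization is needed, and for $\nu_t(\psi)=1$ our inequality is the one in \cite{DT}. Section~\ref{sec:examples} shows that the theorem is false if either is dropped.
\end{remark}

\section{Basic properties of the open system}
\label{sec:basic}

Let $Z=[0^N]$ be the $N$-cylinder containing the neutral fixed point. Call $D\in\D_n$ \emph{live} if it meets $\hI^{n+3N}$. Our first lemma contains all that we need from the assumptions on the hole.

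\begin{lemma}
\label{lem:cover}
\begin{enumerate}
\item[(a)] $Z\subset\hf(Z)$, and for all large $k$ the set $\hf^k(Z)$ equals a fixed set $R\supset X\cup Z$. Under {\rm (H3)}, $R=I\setminus H$.
\item[(b)] If $D$ is live, then $\hf^k(D)\supset Z$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1) and \eqref{eq:Q}, each element of $\Q$ is covered by some image $\hf^n(Q)$ of any given $Q\in\Q$.

(a) By (H2) there is $x\in[10^N]\cap X$ with $Fx\in X$. Thus $Z\cap H=\emptyset$, and $[10^N]$ lies in some $Q_0\in\Q$. It follows that $Z\subset\hf(Z)$ and $Z\subset\hf(Q_0)$. The sets $\hf^k(Z)$ therefore increase. They are unions of $N$-cylinders by \eqref{eq:markov}, so they stabilize at a set $R$ with $\hf(R)=R$. The orbit of $x$ passes through $Z$ before it returns, so by \eqref{eq:Q}, $R$ contains the element of $\Q$ containing $Fx$. Hence $R\supset X$.

Under (H3), each $y\notin H$ has an infinite backward orbit avoiding $H$. This orbit either meets $X$ or consists of the points $\xi_0^ky$, which eventually lie in $Z$. In both cases $y\in R$.

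(b) Since $Z\subset\hf(Z)$, it is enough to find one $k$. Let $D\in\D_n$ and $x\in D\cap\hI^{n+3N}$. If $f^jx\in Z$ for some $j\in[n,n+3N]$, then $\hf^j(D)\supset Z$ by \eqref{eq:markov}. Otherwise $x$ visits $X$ at a time $i\in[n,n+N)$ and again at a time $j\in[i+N,i+2N)$. Let $x\in[w]\in\D_j$ and $f^jx\in Q\in\Q$. The points of $\xi_w(Q)$ lie in $D$. They avoid $H$ up to time $i$ because they visit the same $N$-cylinders as $x$, and from time $i$ to time $j$ by \eqref{eq:Q}. So $\hf^j(D)\supset Q$, and later images cover $Q_0$ and then $Z$.
\end{proof}

Write $\osc_D\psi=\sup_D\psi-\inf_D\psi$ and $\zeta(\psi)=\sum_{A\in\D_N}\psi(\min A)$.

\begin{lemma}
\label{lem:cone}
\begin{enumerate}
\item[(a)] $L\C\subset\C$.
\item[(b)] If $D\in\D_n$, then $L^n1_D\in\C$ and $L^n1_D\le1$.
\item[(c)] $L^k1_E\ge3^{-k}1_{\hf^k(E)}$ for every set $E$.
\item[(d)] If $\psi\in\C$ and $n\ge N$, then $\|\psi\|\le\zeta(\psi)\le2^N\|\psi\|$ and $\sum_{D\in\D_n}\osc_D\psi\le2^N\|\psi\|$.
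\end{enumerate}
\end{lemma}

\begin{proof}
Consider the term of \eqref{eq:Ln} indexed by $w$, restricted to an $N$-cylinder. The indicator is constant by \eqref{eq:markov}, the weight obeys \eqref{eq:concave}, and $\xi_w$ is an increasing map into an $N$-cylinder. This gives (a)--(c). For (d), on each of the $2^N$ cylinders $A\in\D_N$ the function $\psi$ is largest at $\min A$, and its oscillations over disjoint subintervals of $A$ add up to at most $\|\psi\|$.
\end{proof}

\section{Proof of Proposition~\ref{prop:conv}}
\label{sec:conv}

In this section $\rho>1$ and $T=\rho^{-1}L$. The assumption enters through the bound
\begin{equation}
\label{eq:small}
T^n1_D\le\rho^{-n}\qquad\text{for } D\in\D_n .
\end{equation}

\subsection{The conformal measure}

For $r>\rho$, the sum $\Sigma(r)=\sum_{n\ge0}r^{-n}\zeta(L^n1)$ is finite. Since $\zeta(L^n1)\ge\|L^n1\|\ge\rho^n$, it tends to infinity as $r\downarrow\rho$. The positive functionals $\eta_r=\Sigma(r)^{-1}\sum_{n\ge0}r^{-n}\,\zeta\circ L^n$ on the space of bounded functions satisfy
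\[
\eta_r(1)=1,\qquad \eta_r(L\psi)=r\eta_r(\psi)-r\zeta(\psi)/\Sigma(r).
\]
Any weak-$*$ cluster point $\eta$ as $r\downarrow\rho$ is positive, with $\eta(1)=1$ and $\eta\circ T=\eta$. By \eqref{eq:small}, $\eta(1_D)\le\rho^{-n}$ for $D\in\D_n$. Hence $x\mapsto\eta(1_{[0,x)})$ is the distribution function of a nonatomic probability measure $m$ on $I$. The functionals $m$ and $\eta$ agree on step functions, and so on their uniform limits, which include $\C-\C$. Thus $m(T1_J)=m(J)$ for every interval $J$, and therefore $m(T\psi)=m(\psi)$ for every bounded Borel $\psi$. As $T^n1_{\hI^n}=T^n1$, the measure $m$ is carried by $\hI^\infty$.

We claim that $Z$ and all live cylinders have positive measure. By Lemma~\ref{lem:cone}(c),
\[
m(E)\ge(3\rho)^{-k}m(\hf^k(E)),
\]
so Lemma~\ref{lem:cover}(a) gives $m(Z)\ge c\,m(X)$ for some $c>0$. On the other hand, $m([0^j1])=m(T^j1_{[0^j1]})\le m(X)$ for all $j\ge0$. The sets $[0^j1]$ with $j<N$ cover $I\setminus Z$, so $1\le m(Z)+Nm(X)$. Hence $m(Z)>0$, and the claim follows from Lemma~\ref{lem:cover}(b).

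\subsection{Contraction}
\label{ssec:contract}

For $\psi\in\C$ and $n\ge N$, let $b_n(\psi)$ be the maximum of $\inf_D\psi$ over the live cylinders $D\in\D_n$. Then
\begin{equation}
\label{eq:key}
\psi\le b_n(\psi)+\sum_{D\in\D_n}(\osc_D\psi)\,1_D\qquad\text{on }\hI^{n+3N}.
\end{equation}
We use this inequality twice, each time with \eqref{eq:small} and Lemma~\ref{lem:cone}(d).

\medskip
\noindent\emph{Upper bound.} Applying $T^{n+3N}$ to \eqref{eq:key} gives
\[
\|T^{n+3N}\psi\|\le b_n(\psi)\,\|T^{n+3N}1\|+2^N\|T^{3N}1\|\,\rho^{-n}\|\psi\| .
\]
Fix $n$ so large that the last term is at most $\frac14\|\psi\|$, and put $k=n+3N$. Live cylinders have positive measure, so $b_n(\psi)$ is at most a constant times $m(\psi)$. Thus there is $a\ge2$ such that $\|T^k\psi\|\le\frac a4m(\psi)+\frac14\|\psi\|$ for all $\psi\in\C$. Define
\[
\K=\{\psi\in\C:\ m(\psi)=1,\ \|\psi\|\le a\}.
\]
Every positive power of $T^k$ maps $\K$ into $\K\cap\{\|\psi\|\le a/2\}$.

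\medskip
\noindent\emph{Lower bound.} Integrating \eqref{eq:key} against $m$ gives $m(\psi)\le b_n(\psi)+2^N\rho^{-n}\|\psi\|$ for every $n\ge N$. Choose $n'\ge N$ with $2^N\rho^{-n'}a\le1/2$. Then each $\psi\in\K$ is at least $1/2$ on some live $n'$-cylinder. By Lemma~\ref{lem:cover}(b), there is a positive multiple $M$ of $k$ such that $\hf^M(D)\supset Z$ for all these finitely many cylinders $D$. With $\ve=\frac12(3\rho)^{-M}$, we have shown that
\begin{equation}
\label{eq:two}
\ve1_Z\le T^M\psi\le a/2\qquad\text{for all }\psi\in\K .
\end{equation}

\medskip
\noindent\emph{Subtraction.} Let $\kappa=1-\ve m(Z)\in[\frac12,1)$ and
\[
U\psi=\kappa^{-1}\big(T^M\psi-\ve1_Z\big).
\]
Since $1_Z$ is constant on $N$-cylinders, \eqref{eq:two} shows that $U$ maps $\K$ into itself. For $\psi_1,\psi_2\in\K$ the subtracted terms cancel, so
\[
\|T^{jM}(\psi_1-\psi_2)\|=\kappa^j\,\|U^j\psi_1-U^j\psi_2\|\le a\kappa^j .
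\]
If $\psi\in\C$ and $\|\psi\|\le1$, we may take $\psi_1=\psi+1-m(\psi)$ and $\psi_2=1$. As $T$ is bounded, we obtain, with $\theta=\kappa^{1/M}$,
\[
\|T^n\psi-m(\psi)\,T^n1\|\le C\theta^n\|\psi\|\qquad\text{for all }\psi\in\C,\ n\ge0 .
\]
The choice $\psi=T1$ shows that $T^n1$ converges uniformly, at rate $\theta^n$, to a function $g\in\C$. Clearly $Tg=g$ and $m(g)=1$. This proves (a).

\subsection{Positivity and other initial densities}

By \eqref{eq:two}, $g\ge\ve1_Z$. So $g=T^jg\ge\ve(3\rho)^{-j}1_R$ for some large $j$. Outside $R$ we have $0=T^n1_Z\to m(Z)g$, so $\{g>0\}=R$. Now (b) follows from Lemma~\ref{lem:cover}(a), together with the fact that $g=Tg$ vanishes at any point with no preimage outside $H$.

The indicator of an interval is a difference of two indicators in $\C$, so (a) holds for it with the constant $2C$. If $\psi$ is as in (c), then it is continuous $m$-almost everywhere. Hence it lies between step functions $\psi_-\le\psi_+$ with $m(\psi_+-\psi_-)$ as small as we like. Since $T^n\psi_-\le T^n\psi\le T^n\psi_+$, we get (c).

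For (d) we may assume $q\le1$. Approximate $\psi$ to within $j^{-q}|\psi|_{C^q}$ by a function which is constant on $j$ intervals of equal length and bounded by $\|\psi\|$. As $\sup_n\|T^n1\|<\infty$,
\[
\|T^n\psi-m(\psi)g\|\le C'(j\theta^n+j^{-q})\,|\psi|_{C^q}.
\]
Taking $j=\lceil\theta^{-n/2}\rceil$ gives (d) with $\sigma=\theta^{q/2}$. \qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:var}}
\label{sec:proofs}

\subsection{Pressure and escape}

Since cylinders shrink to points, the Kolmogorov--Sinai theorem \cite[Chapter 4]{Wa} says that for each invariant probability measure $\mu$, the entropy $h_\mu(f)$ is both the limit and the infimum of $-\frac1n\sum_{D\in\D_n}\mu(D)\log\mu(D)$.

\begin{lemma}
\label{lem:press}
For every $t\in[0,1]$, $\lambda_t$ exists and $\log\lambda_t+p(t)=\log\rho=p^H(t)$. If $\rho>1$, then $\nu=gm$ is an equilibrium state for $t\phi^H$.
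\end{lemma}

\begin{proof}
For $D\in\D_n$, let $W_D=\|L^n1_D\|$, which is the supremum of $e^{tS_n\phi}$ on $D\cap\hI^n$. By Lemma~\ref{lem:cone},
\[
\sum_{D\in\D_n}W_D\le\sum_{D\in\D_n}\zeta(L^n1_D)=\zeta(L^n1)\le2^N\|L^n1\| .
\]
If $\mu$ is invariant and $\mu(H)=0$, then $\mu(\hI^n)=1$, and Jensen's inequality gives
\[
n\big(h_\mu(f)+t\mu(\phi)\big)\le\sum_{\mu(D)>0}\mu(D)\log\frac{W_D}{\mu(D)}\le\log\big(2^N\|L^n1\|\big).
\]
So $p^H(t)\le\log\rho$. The measure $\delta_0$ shows that $p^H(t)\ge0$, and hence $\rho\ge1$. Also $\overline\lambda_t\le e^{-p(t)}\rho$ by \eqref{eq:Ln}.

\medskip
\noindent\emph{Case 1: $\rho=1$.} Then $p^H(t)=0$. On $Z$ we have
\[
L^n1\ge\big((\xi_0^n)'\big)^t\ge\prod_{j<n}\xi_0'(\xi_0^j(1))=e^{-o(n)},
\]
because $\xi_0^j(1)\to0$ and $\xi_0'(0)=1$. As $m_t(Z)>0$, \eqref{eq:Ln} gives $\lambda_t=e^{-p(t)}$.

\medskip
\noindent\emph{Case 2: $\rho>1$.} By Proposition~\ref{prop:conv}, $(e^{p(t)}/\rho)^nm_t(\hI^n)=m_t(T^n1)\to m_t(g)>0$, so $\lambda_t=e^{-p(t)}\rho$. For Borel sets $J$ and $E$,
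\[
\nu(J\cap f^{-n}E)=m\big(1_E\,T^n(g1_J)\big).
\]
Taking $J=I$ shows that $\nu$ is invariant. If $J$ is an interval, the right side tends to $\nu(J)\nu(E)$, so $\nu$ is mixing and hence ergodic.

Let $v_j$ be the largest oscillation of $\phi$ on a $j$-cylinder. Then $v_j\to0$, since $\phi$ is uniformly continuous on each branch. For $x\in D\in\D_n$,
\[
\nu(D)\le\|g\|\,m(T^n1_D)\le\|g\|\,\rho^{-n}W_D\le\|g\|\,\rho^{-n}\exp\big(tS_n\phi(x)+v_1+\dots+v_n\big).
\]
Take logarithms, integrate against $\nu$ and divide by $n$. In the limit this gives $h_\nu(f)+t\nu(\phi)\ge\log\rho$. Hence $p^H(t)=\log\rho$, and $\nu$ attains the supremum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Since $\phi$ is bounded and nonpositive, $p^H$ is continuous and nonincreasing. So $p^H(t)>0$ if and only if $t<t^H$. The rest is Lemma~\ref{lem:press}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} on the interval}
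\label{ssec:interval}

Assume $-\log\overline\lambda_t<p(t)$. By Lemma~\ref{lem:press}, this means $\rho>1$, and (2) holds. Moreover $T=\lambda_t^{-1}\hLp_t$. Define
\[
g_t=g/m_t(g),\qquad m_t^H=m_t(g)\,m,\qquad\text{so that}\qquad \nu_t=gm=\nu .
\]
Then $\hLp_tg_t=\lambda_tg_t$, and the positivity of $g_t$ is Proposition~\ref{prop:conv}(b). The set $\xi_0^N(H)\subset Z$ has positive $m_t$-measure and is disjoint from $\hI^N$, so $\lambda_t^N=\int_{\hI^N}g_t\,dm_t<1$. This proves the parts of (1) that do not mention the tower.

\medskip
\noindent(3) The measure $m_t^H$ is conformal because $\rho=e^{p^H(t)}$. It is carried by $\hI^\infty$, which is $m_t$-null since $\lambda_t<1$. If $\mu$ is any conformal measure and $\psi$ is continuous, then $\mu(\psi)=\mu(T^n\psi)\to m(\psi)\mu(g)$. So $\mu$ is a multiple of $m$.

\medskip
\noindent(4) The first assertion is in Lemma~\ref{lem:press}. For the second, apply Proposition~\ref{prop:conv}(c) to $\psi g_t$:
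\[
\lambda_t^{-n}\int_{\hI^n}\psi g_t\,dm_t=m_t\big(T^n(\psi g_t)\big)\longrightarrow m(\psi g_t)\,m_t(g)=\nu_t(\psi).
\]

\medskip
\noindent(5) For a Borel set $E$, $\mu_t^H(\hI^1\cap f^{-1}E)=m_t(1_E\hLp_tg_t)=\lambda_t\mu_t^H(E)$, which is conditional invariance. Now let $\psi$ be as in (5), and put $c=m_t^H(\psi)\ge\nu_t(\psi)/\|g_t\|>0$. By Proposition~\ref{prop:conv}(d), $|T^n\psi-cg_t|_1\le C\sigma^n|\psi|_{C^q}$. In particular $\int_{\hI^n}\psi\,dm_t>0$ for large $n$, and hence for all $n$. The triangle inequality gives
\[
\left|\frac{T^n\psi}{|T^n\psi|_1}-g_t\right|_1\le\frac2c\,|T^n\psi-cg_t|_1\le2C\|g_t\|\,\sigma^n\,\frac{|\psi|_{C^q}}{\nu_t(\psi)} .
\]

\subsection{The Young tower}
\label{ssec:tower}

It remains to prove the assertions in (1) about the tower, whose definition we now recall. Let $\Delta=\{(x,\ell):x\in X,\ 0\le\ell<\tau(x)\}$; we omit the levels lying in the hole, on which the punctured operator vanishes. With $\varphi=t\phi-p(t)$, the transfer operator and the projection to $I$ are
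\begin{gather*}
\hLp_\Delta\psi(x,\ell)=\psi(x,\ell-1)\quad(\ell\ge1),\qquad
\hLp_\Delta\psi(x,0)=\sum_{Fy=x}e^{S_{\tau(y)}\varphi(y)}\,\psi(y,\tau(y)-1),\\
P\psi(x)=\sum_{(y,\ell)\in\Delta:\ f^\ell y=x}e^{S_\ell\varphi(y)}\,\psi(y,\ell).
\end{gather*}
Directly from these formulas, $P\hLp_\Delta=\hLp_tP$, and $P\psi=\psi(\cdot,0)$ on $X$.

For $x,y\in X$, the separation time $s(x,y)$ is the number of letters $1$ in the longest word $w$ with $x,y\in[w]$. Fix any $\delta\in(0,\log2]$ and any $\beta\in(-\log\lambda_t,p(t))$. Put $d(x,y)=e^{-\delta s(x,y)}$, and note that $|x-y|\le2^{-s(x,y)}\le d(x,y)$. Let $\|\cdot\|_d$ be the sum of the supremum norm and the Lipschitz constant for $d$. The space $\B$ consists of the functions on $\Delta$ with
\[
\|\psi\|_\B=\sup_{\ell\ge0}e^{-\beta\ell}\,\|\psi(\cdot,\ell)\|_d<\infty .
\]
Pairs of points with bounded separation time contribute at most a multiple of the supremum norm to $\|\cdot\|_d$. So the norm is equivalent to that of \cite{DT}, where Lipschitz constants are taken on partition elements, and below we need only compare points in a common $N$-cylinder.

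For $\ell\ge1$, only $y=\xi_1\xi_0^{\ell-1}x$ can contribute to $P\psi(x)$ from level $\ell$, and its weight is at most $e^{-\ell p(t)}$. As $\beta<p(t)$, the series for $P\psi$ converges uniformly to a bounded function for every $\psi\in\B$.

The Lipschitz part of the norm requires a distortion bound, which we adapt from the invariant cone of \cite{LSV}.

\begin{lemma}
\label{lem:dist}
For every word $w$ and $1/2\le x<y<1$,
\[
1\le\xi_w'(x)/\xi_w'(y)\le(y/x)^2\le1+6(y-x).
\]
\end{lemma}

\begin{proof}
Let $G_w(x)=x^2\xi_w'(x)/\xi_w(x)^2$ for $x>0$. Then $G_1(x)=2x^2/(1+x)^2$, and $G_0(x)=(1+u)^2/(1+(1+\gamma)u)$ with $u=(2\xi_0x)^\gamma$. Both are increasing. Since $G_{vw}=(G_v\circ\xi_w)\,G_w$, every $G_w$ is increasing, and so is $x^2\xi_w'(x)$. This gives the middle inequality. The first is \eqref{eq:concave}, and the last is elementary.
\end{proof}

\noindent\emph{The eigenvector.} Let $\bar g(x,\ell)=\lambda_t^{-\ell}g_t(x)$. By \eqref{eq:Ln} and Lemma~\ref{lem:dist}, each $T^n1$ satisfies $1\le T^n1(x)/T^n1(y)\le1+6(y-x)$ for $x<y$ in a common $N$-cylinder of $X$. So does its limit $g$. As $\lambda_t^{-1}<e^\beta$, it follows that $\bar g\in\B$.

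Expand $g_t(x)=Tg_t(x)$ repeatedly along the left preimages of $x$. The remainder after $n$ steps is at most $\rho^{-n}\|g_t\|$, so for $x\notin H$,
\[
g_t(x)=\sum_{\ell\ge1}\ \sum_{\substack{y\in X:\ \tau(y)\ge\ell\\ f^\ell y=x}}\lambda_t^{-\ell}e^{S_\ell\varphi(y)}g_t(y).
\]
For $x\in X$ this says that $\hLp_\Delta\bar g(x,0)=\lambda_t\bar g(x,0)$, and for $x<1/2$ it says that $P\bar g(x)=g_t(x)$. The remaining cases are immediate from the definitions. Hence $\hLp_\Delta\bar g=\lambda_t\bar g$ and $P\bar g=g_t$.

\medskip
\noindent\emph{The spectral radius.} For $n\ge1$ and $x\in X$,
\[
\hLp_\Delta^n\psi(x,0)=\sum_{(w,\ell)}e^{-|w|p(t)}\,\xi_w'(x)^t\,\psi(\xi_wx,\ell),
\]
where the sum is over the pairs such that $|w|=n+\ell$, $w$ begins with $10^\ell$, and $\xi_wx\in\hI^{|w|}$. By \eqref{eq:markov}, this index set depends only on the $N$-cylinder of $x$. Let $1_\beta(x,\ell)=e^{\beta\ell}$. Comparing the sums for two points term by term, using Lemma~\ref{lem:dist} and $d(\xi_wx,\xi_wy)\le d(x,y)$, we get
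\[
\|\hLp_\Delta^n\psi(\cdot,0)\|_d\le C\|\psi\|_\B\,\sup_X\hLp_\Delta^n1_\beta(\cdot,0)\le C\|\psi\|_\B\,\|\hLp_t^nP1_\beta\|\le C'\lambda_t^n\|\psi\|_\B .
\]
The last step uses that $P1_\beta$ is bounded and $\sup_n\|T^n1\|<\infty$. On level $\ell$, the function $\hLp_\Delta^n\psi$ is a restriction of $\hLp_\Delta^{n-\ell}\psi(\cdot,0)$ if $\ell<n$, and of $\psi(\cdot,\ell-n)$ otherwise. Since $e^{-\beta}<\lambda_t$, we conclude that $\|\hLp_\Delta^n\psi\|_\B\le C''\lambda_t^n\|\psi\|_\B$. As $\lambda_t$ is an eigenvalue, it is the spectral radius.

\medskip
\noindent\emph{Uniqueness.} Suppose that $\psi\in\B$ and $\hLp_\Delta\psi=\lambda_t\psi$. Then $u=P\psi$ is a bounded fixed point of $T$. A point which is not an endpoint of a cylinder has infinitely many letters $1$ in its itinerary, so each term of $P\psi$ is continuous there. Thus $u$ has at most countably many discontinuities, and $u=m(u)g$ by Proposition~\ref{prop:conv}(c). Since $\psi(x,\ell)=\lambda_t^{-\ell}u(x)$, the function $\psi$ is a multiple of $\bar g$. This completes the proof of Theorem~\ref{thm:main}. \qed

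\section{Two examples}
\label{sec:examples}

We finish by justifying Remark~\ref{rem:form}.

\subsection{Positivity requires (H3)}

Let $H=[0010]\cup[1010]=f^{-1}[010]$, and let $\Q$ consist of the $4$-cylinders in $X$. If $[u],[v]\in\Q$, then the word $u1v$ does not contain $010$, so (H1) holds. The cylinders $[10^k1100]$ with $k\ge2$ give (H2). All concatenations of the blocks $00$ and $11$ avoid $010$, so $p^H(0)>0$ and Theorem~\ref{thm:main} applies for small $t$. However, $[010]$ is disjoint from $H$ and all its preimages lie in $H$. Therefore $g_t=0$ on $[010]$.

\subsection{The rate of convergence depends on $\nu_t(\psi)$}

Fix a smooth nonzero function $\psi_0\ge0$ supported in $H$. Given $n\ge1$, choose a smooth $\psi_1\ge0$ supported in a single $(n+1)$-cylinder, with $\nu_t(\psi_1)>0$, and let $\psi=\psi_0+\ve\psi_1$. Then $\nu_t(\psi)>0$, and for small $\ve>0$ the norms $|\psi|_{C^q}$ and $|\psi|_1$ are close to those of $\psi_0$. But $\hLp_t^n\psi=\ve\hLp_t^n\psi_1$ vanishes on $[0]$ or on $[1]$. So the left side in (5) is at least $\min\{\mu_t^H([0]),\mu_t^H([1])\}$, a positive number independent of $n$. Hence the denominator $\nu_t(\psi)$ cannot be omitted, even for probability densities $\psi$.

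\end{document}
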